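\documentclass{article}
\usepackage{amsmath,amssymb}
\title{A short proof of the Feigin--Loktev finitization\\ of the Gordon identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\par\medskip{\it Proof.}\ }{\ \rule{7pt}{7pt}\par\medskip}
\newenvironment{lproof}{\par\medskip{\it Proof of the lemma.}\ }{\ \rule{5pt}{5pt}\par\medskip}
\newcommand{\bin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of the Feigin--Loktev generalization of the Andrews--Gordon identity, including the interpretation of its two sides as a Hilbert polynomial. The four cases of the bosonic side come from a single formula, which also widens their ranges and gives the contribution of the singular point.
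\end{abstract}

{\large\bf 1. Introduction.}

Let $e_1,\dots,e_N$ be commuting variables and let $e(t)=\sum e_it^i$. Impose the relation $e(t)^{k+1}=0$, which holds for the nilpotent current in integrable representations of $\widehat{sl_2}$ at level $k$. The resulting algebra is a space of coinvariants of the principal subspace introduced in \cite{FS}. Two further relations $e_1^{l+1}=e_N^{r+1}=0$ give an algebra $D_N(k,l,r)$.

In \cite{FL} Feigin and Loktev found two expressions for the Hilbert polynomial of this algebra, and their equality is a finite form of the Andrews--Gordon identity. The fermionic expression is a sum of products of $q$--binomial coefficients. The bosonic one, which is their main theorem, is a sum over the simple vertices of a polytope.

Their argument has three parts. The fermionic formula is obtained from the Gordon filtration on the dual space, with the proof referred to earlier papers. A monomial basis is deduced from the case $r=k$, which is quoted (see \cite{FF}, where the lower bound for the dimension comes from conformal blocks). The bosonic formula is then proved in four cases by induction on $N$ and $r$. This needs a direct check for $N=2$, the symmetry $e_i\mapsto e_{N+1-i}$, and a separately proved summation to cross the wall $l+r=k$. Later work on bosonic formulas treats the limit $N\to\infty$ for more general polytopes, by difference equations \cite{FJLMM} or by Brion's theorem \cite{M}.

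In this paper we prove all three parts from the definitions. The only outside facts used are the residue theorem and the generating function of partitions in a box. Each part rests on one observation.

For the fermionic formula we write a sequence as a word in dots and bars. Cancelling adjacent bars lowers the level by one, and putting them back produces one $q$--binomial coefficient. This is a form of Warnaar's particle motion \cite{W}, by which he proved the formula for $z=1$, and it is akin to the transforms of \cite{B,FW}. The quantities that we record by dots also occur in the closed form of that motion \cite{DJK,DJJ}. With words, no rules of motion or collision are needed.

For the basis we map $D_N(k,l,r)$ to an exterior algebra. The map is Pogudin's \cite{P,AP}, truncated here at both ends so as to cover all $l$ and $r$ at once. The spanning argument goes back to Levi \cite{L}.

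For the bosonic formula we observe that the vertices on which the four cases differ are the residues of one rational function of one variable. This gives a statement without cases, and a single induction from $N=0$ proves it. The recursion and the pairwise cancellation in that induction are taken from \cite{FL}, and we reprove both. The separate cases, the check for $N=2$, the symmetry and the summation on the wall all disappear. Residues are a standard tool for passing between chambers of partition functions, see \cite{SV}.

\medskip
{\large\bf 2.1}
Fix integers $0\le l,r\le k$ (this range is tacit in \cite{FL}). For $N\ge2$ let $D_N(k,l,r)$ be the quotient of $\CC[e_1,\dots,e_N]$ by the ideal generated by $e_1^{l+1}$, $e_N^{r+1}$ and the coefficients of $e(t)^{k+1}$. Give $e_i$ the character
$$y_i=q^iz,$$
and let $d_N(k,l,r;q,z)$ be the character, or Hilbert polynomial, of $D_N(k,l,r)$.

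Let $N\ge0$ and $x=(x_1,\dots,x_N)\in\ZZ^N$. We write $|x|=x_1+\dots+x_N$ and $y^x=y_1^{x_1}\cdots y_N^{x_N}$, and similarly $e^x$. Put $x_0=k-l$, $x_{N+1}=k-r$, and define the {\it slacks}
$$s_i=k-x_i-x_{i+1},\qquad 0\le i\le N.$$
Call $x$ {\it admissible} if its entries and slacks are non--negative. For $N\ge1$ the conditions on the slacks read
$$x_1\le l,\qquad x_N\le r,\qquad x_i+x_{i+1}\le k\quad(1\le i<N).$$
For $N=0$ the empty sequence is admissible exactly when $l+r\ge k$. Let $\chi_N(k,l,r)$ be the sum of $y^x$ over admissible $x$.

\medskip
{\large\bf 2.2}
We begin with the fermionic formula. Write $a_+=\max(a,0)$. As usual,
$$\bin{P+v}{v}_q=\sum_{0\le p_1\le\dots\le p_v\le P}q^{p_1+\dots+p_v}$$
for $P\ge0$, and this coefficient is zero for $P<0$.

\begin{theorem}\label{ferm}
For $N\ge0$ we have
$$\chi_N(k,l,r)=\sum_{v_1,\dots,v_k\ge0}
q^{\sum_{i,j}\min(i,j)v_iv_j+\sum_i(i-l)_+v_i}\,z^{\sum_i iv_i}
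\prod_{i=1}^k\bin{P_i+v_i}{v_i}_q,$$
where $P_i=(N+1)i-(i-l)_+-(i-r)_+-2\sum_j\min(i,j)v_j$.
\end{theorem}

\begin{proof}
We use induction on $k$. For $k=0$ both sides equal $1$. We may assume $r<k$: replacing $(N,r)=(N,k)$ by $(N+1,0)$ appends a zero to each admissible sequence and changes no $P_i$.

Compare the coefficients of $z^\nu$. If $|x|=\nu$, the slacks of $x$ add up to
$$P=(N-1)k+l+r-2\nu.$$
This is also the value of $P_k$ in every term of degree $\nu$ on the right. Both coefficients vanish if $P<0$, so let $P\ge0$.

Encode an admissible $x$ by the word
$$\bullet^{s_0}\,|\,\bullet^{s_1}\,|\,\cdots\,|\,\bullet^{s_N}$$
with $P$ dots and $N$ bars. It determines $x$, because $x_0$ is fixed. The dots leave $P+1$ gaps, which we number $0,\dots,P$ from the left.

Placing two new bars after the first $a$ dots of the block $\bullet^{s_i}$ means inserting the entries $k-x_i-a$ and $x_i+a$ between $x_i$ and $x_{i+1}$. These are at least $x_{i+1}$ and $x_i$ respectively. So insertion preserves admissibility, and clearly so does deletion of two adjacent bars. The new bars lie in the gap
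$$p=s_0+\dots+s_{i-1}+a=ik+x_i+a-x_0-2(x_1+\dots+x_i).$$
The insertion increases $|x|$ by $k$ and increases $\sum_{j=1}^N jx_j$ by
\begin{equation}\label{ins}
(i+1)k+x_i+a+2(x_{i+1}+\dots+x_N)=p+2|x|+2k-l.
\end{equation}

Call a sequence {\it reduced} if no gap contains two bars. Reduce the number of bars in each gap modulo $2$. This gives a bijection between admissible $x$ and pairs consisting of a reduced admissible $x'$ and a multiset of gaps $0\le p_1\le\dots\le p_v\le P$. Here $x'$ has length $N'=N-2v$ and $|x'|=\nu'=\nu-kv$. Applying (\ref{ins}) $v$ times, we get
$$y^x=y^{x'}\,z^{kv}\,q^{p_1+\dots+p_v+kv^2+2\nu'v+(k-l)v}.$$

Being reduced means that $x'_i+x'_{i+1}\le k-1$ for $1\le i<N'$. Since $r<k$, all entries of $x'$ are then less than $k$. So the reduced admissible sequences are exactly those admissible for $(k-1,l',r)$, where $l'=\min(l,k-1)$. This includes the case $N'=\nu'=0$, where $l+r-k=P\ge0$ and the empty sequence is admissible for both triples. Hence
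$$[z^\nu]\chi_N(k,l,r)=\sum_{0\le v\le\nu/k}q^{kv^2+2\nu'v+(k-l)v}\bin{P+v}{v}_q\,[z^{\nu'}]\chi_{N-2v}(k-1,l',r).$$
Negative lengths do not occur, as $0\le P=(N'-1)k+l+r-2\nu'<(N'+1)k$.

Now apply the induction hypothesis and put $v_k=v$, so that $\nu'=\sum_{i<k}iv_i$. For $i<k$ the numbers $P_i$ and $(i-l)_+$ are the same for $(N,k,l,r)$ and for $(N-2v_k,k-1,l',r)$. The power of $q$ displayed above supplies exactly the terms of the exponent that contain $v_k$. This gives the formula.
\end{proof}

\medskip
{\large\bf 2.3}
We now pass from sequences to the algebra.

\begin{theorem}\label{basis}
The monomials $e^x$ with admissible $x$ are a basis of $D_N(k,l,r)$.
\end{theorem}

\begin{proof}
Give $e_i$ the weight $i^2$. By strict convexity, $e_i^{k+1-b}e_{i+1}^b$ is the unique lightest monomial in the coefficient of $t^{i(k+1)+b}$ in $e(t)^{k+1}$. So a monomial with $x_i+x_{i+1}>k$ equals a combination of heavier monomials of the same degree. This rewriting terminates, and monomials with $x_1>l$ or $x_N>r$ vanish. Thus the admissible monomials span.

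To prove independence, let $J_i(a)$ consist of the first $a$ elements of $\{1,\dots,k\}$ if $i$ is odd, and of the last $a$ elements if $i$ is even. Let $\Lambda$ be the exterior algebra on generators $\psi_j^s$, $0\le j\le N$, $1\le s\le k$, in which we set $\psi_0^s=0$ for $s\notin J_1(l)$ and $\psi_N^s=0$ for $s\notin J_N(r)$. Define even, hence commuting, elements $E_i\in\Lambda$ by
$$\sum_{i=1}^NE_it^{2i-1}=\sum_{s=1}^k\Big(\sum_{j\ {\rm even}}\psi_j^st^j\Big)\Big(\sum_{j\ {\rm odd}}\psi_j^st^j\Big).$$
The right side is a sum of $k$ commuting elements with square zero, so its $(k+1)$st power vanishes. Likewise $E_1=\sum_s\psi_0^s\psi_1^s$ and $E_N=\pm\sum_s\psi_{N-1}^s\psi_N^s$ are sums of $l$ and $r$ such elements. Therefore $e_i\mapsto E_i$ defines a homomorphism $D_N(k,l,r)\to\Lambda$.

Give $\psi_j^s$ the weight $j^2$. Then $E_i=\pm F_i+\mbox{heavier terms}$, where $F_i=\sum_s\psi_{i-1}^s\psi_i^s$. The lightest part of a non--trivial relation among the $E^x$ would be a non--trivial relation among the $F^x$. So it suffices to show that the $F^x$ with admissible $x$ are independent. We have
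$$F^x=x_1!\cdots x_N!\sum_{S_1,\dots,S_N}\ \prod_{i=1}^N\prod_{s\in S_i}\psi_{i-1}^s\psi_i^s,$$
summed over subsets $S_i\subset\{1,\dots,k\}$ with $|S_i|=x_i$. A non--zero product determines its subsets: $S_1$ consists of the $s$ for which $\psi_0^s$ occurs, and $S_{i+1}$ of the $s\notin S_i$ for which $\psi_i^s$ occurs. Hence no terms cancel, and different $F^x$ share no monomial. Finally, for admissible $x$ the choice $S_i=J_i(x_i)$ gives a non--zero product, so $F^x\ne0$.
\end{proof}

\begin{corollary}\label{cor}
$d_N(k,l,r;q,z)=\chi_N(k,l,r)$. In particular, Theorem \ref{ferm} is the fermionic formula for $d_N(k,l,r;q,z)$.
\end{corollary}

\medskip
{\large\bf 2.4}
We recall the terms of the bosonic formula. In this subsection $k,l,r$ may be any integers. For $m,n\ge0$ with $m+n\le N$ put
$$M_{m,n}=(\underbrace{l,\ k-l,\ l,\dots}_m,\ \underbrace{0,\dots,0}_{N-m-n},\ \underbrace{\dots,r,\ k-r,\ r}_n),$$
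{\small
\begin{equation}\label{vertex}
d_N^{m,n}=\frac{y^{M_{m,n}}}
{\prod\limits_{i=1}^{[m/2]}(1-q^i)
\prod\limits_{i=[m/2]+1}^{m}(1-y_i^{-1})
\prod\limits_{i=m+1}^{N-n}(1-y_i)
\prod\limits_{i=1}^{[n/2]}(1-q^{-i})
\prod\limits_{i=[n/2]+1}^{n}(1-y_{N+1-i}^{-1})}.
\end{equation}
}%
Let $d_N^e$ (respectively $d_N^o$) be the sum of all $d_N^{m,n}$ with $m+n<N$ and of the $d_N^{m,N-m}$ with $m$ even (respectively odd). We treat these as rational functions. In \cite{FL} they are expanded in increasing powers of $q$ and $z$, and the expansion preserves identities.

Introduce a variable $t$ and put
$$u_{2j}=q^jt,\qquad u_{2j+1}=q^{j+1}z/t,\qquad g_i=\frac{u_i^{k_i}}{1-u_i^{-1}}\quad(0\le i\le N),$$
where $k_i=k-(k-l)\delta_{i,0}-(k-r)\delta_{i,N}$. For $N\ge1$ these exponents are $l,k,\dots,k,r$. Note that $u_{i-1}u_i=y_i$ and $u_{i+2}=qu_i$. Formula (\ref{vertex}) now reads
\begin{equation}\label{prod}
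d_N^{m,n}=(g_0\cdots g_{m-1})\big|_{u_m=1}\cdot\prod_{i=m+1}^{N-n}\frac1{1-y_i}\cdot(g_{N-n+1}\cdots g_N)\big|_{u_{N-n}=1}.
\end{equation}
Indeed, the numerators agree because $y_i=u_{i-1}u_i$. The denominators agree because $u_a=1$ implies $u_{a\pm2j}=q^{\pm j}$, $u_{a+2j-1}=y_{a+j}$ and $u_{a-2j+1}=y_{a-j+1}$.

Finally, let $U_N$ be the sum of the residues of the form
$$\omega_N=g_0g_1\cdots g_N\,\frac{dt}{t}$$
at the points $t=0,1,q^{-1},q^{-2},\dots$

\medskip
{\large\bf 2.5}
Put $c=\sum_i(-1)^ik_i$. Thus $c=l-r$ for odd $N$ and $c=l+r-k$ for even $N$.

\begin{theorem}\label{bos}
For $N\ge2$ and $0\le l,r\le k$ we have
\begin{equation}\label{main}
d_N(k,l,r;q,z)=U_N+\sum_{m+n<N}d_N^{m,n}.
\end{equation}
The right side equals $d_N^e$ if $c\ge-[N/2]$, and it equals $d_N^o$ if $c<[(N+1)/2]$. In particular, $d_N(k,l,r;q,z)$ equals
\begin{itemize}
\item[{\rm(i)}] $d_N^o$ for odd $N$ and $l\le r$,
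\item[{\rm(ii)}] $d_N^e$ for odd $N$ and $l\ge r$,
\item[{\rm(iii)}] $d_N^o$ for even $N$ and $l+r\le k$,
\item[{\rm(iv)}] $d_N^e$ for even $N$ and $l+r\ge k$.
\end{itemize}
\end{theorem}

Statements (i)--(iv) are Theorem 3 of \cite{FL}. Together with Corollary \ref{cor} they give the identity of that paper.

\begin{proof}
Everything except (\ref{main}) follows from the next lemma.

\begin{lemma}\label{res}
Let $N\ge0$ and let $k,l,r$ be any integers. Then
$$U_N=\sum_{m\ {\rm even}}d_N^{m,N-m}\ \mbox{ if }c\ge-\Big[\frac N2\Big],\qquad
U_N=\sum_{m\ {\rm odd}}d_N^{m,N-m}\ \mbox{ if }c<\Big[\frac{N+1}2\Big].$$
\end{lemma}

\begin{lproof}
Apart from $0$ and $\infty$, the form $\omega_N$ has only the simple poles $u_m=1$, and $U_N$ includes those with even $m$. Since $dt/t=(-1)^mdu_m/u_m$, formula (\ref{prod}) shows that the residue at $u_m=1$ is $(-1)^md_N^{m,N-m}$. The product $g_0\cdots g_N$ behaves like $t^{c+[N/2]+1}$ at $0$ and like $t^{c-[(N+1)/2]}$ at $\infty$. So in the first case $\omega_N$ is regular at $0$. In the second case it is regular at $\infty$, and we use that all its residues add up to zero.
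\end{lproof}

Fix $k$ and $l$, and denote the right side of (\ref{main}) by $B_N(r)$. By Corollary \ref{cor} it remains to prove $B_N(r)=\chi_N(r)$ for $N\ge0$ and $0\le r\le k$. Sorting sequences by their last entry shows that $\chi_N(r)$ is the solution of
\begin{equation}\label{rec}
f_N(r)-f_N(r-1)=y_N^rf_{N-1}(k-r),\qquad f_N(-1)=0\qquad(N\ge1,\ 0\le r\le k)
\end{equation}
with $f_0(r)=1$ for $l+r\ge k$ and $f_0(r)=0$ otherwise. These conditions determine $f$. By the lemma, $B_0=U_0$ has the required values, so we check (\ref{rec}) for $B$.

{\it The recursion.} Among $g_0,\dots,g_N$ only the last depends on $r$, and
$$g_N(r)-g_N(r-1)=u_N^r=y_N^r\,u_{N-1}^{-r}.$$
Multiplication by $u_{N-1}^{-r}$ turns $g_{N-1}$ into the last factor for the data $(N-1,k-r)$. Hence $\omega_N$ satisfies the recursion, and so does $U_N$. By (\ref{prod}), the same computation gives
$$d_N^{m,n}(r)-d_N^{m,n}(r-1)=y_N^r\,d_{N-1}^{m,n-1}(k-r)\qquad(n\ge1),$$
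while $d_N^{m,0}$ does not depend on $r$. Adding up, we get the recursion for $B_N$.

{\it The value at $r=-1$.} Here $c=l+1>0$ for odd $N$ and $c=l-1-k<0$ for even $N$. Either way, the lemma says that $U_N$ is the sum of the $d_N^{m,n}$ with $m+n=N$ and $n$ odd. So
$$B_N(-1)=\sum_{m+n<N,\ n\ {\rm even}}\big(d_N^{m,n}+d_N^{m,n+1}\big)\big|_{r=-1}.$$
For even $n$, passing from $n$ to $n+1$ in (\ref{vertex}) multiplies the numerator by $y_{N-n}^r$ and replaces the factor $1-y_{N-n}$ by $1-y_{N-n}^{-1}$. Thus $d_N^{m,n+1}=-y_{N-n}^{r+1}d_N^{m,n}$, and each bracket vanishes at $r=-1$.
\end{proof}

\medskip
{\large\bf 2.6}
We end with the case $l=r=k$, which is not needed above. Here $M_{2a-1,n}=M_{2a,n}$, and the two corresponding terms merge by the identity
$$\frac1{(1-y_a^{-1})(1-y_{2a})}+\frac1{(1-q^a)(1-y_{2a}^{-1})}=\frac1{(1-q^a)(1-y_a^{-1})}.$$
The same happens at the right end, with $q^{-1}$ and $y_{N+1-i}$ in place of $q$ and $y_i$. For even $N$, statement (iv) therefore becomes the formula from the introduction of \cite{FL}:
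{\small
$$d_N(k,k,k;q,z)=\sum_{a+b\le N/2}\frac{z^{k(a+b)}q^{k(a^2+(N+1)b-b^2)}}
{\prod\limits_{i=1}^a(1-q^i)(1-y_{a+i-1}^{-1})\prod\limits_{i=2a+1}^{N-2b}(1-y_i)\prod\limits_{i=1}^b(1-q^{-i})(1-y_{N+2-b-i}^{-1})}.$$
}

For odd $N$, Conjecture 1 of \cite{FL} concerns the contribution of the singular point, $d_{M'}=\sum_{m\ {\rm even}}d_N^{m,N-m}$. It asserts that $d_{M'}\prod_{i=1}^N(1-y_i^{-1})$ is a polynomial. We can write that polynomial down.

\begin{proposition}
Let $N=2h+1$ and $l=r=k\ge1$. Then
$$d_{M'}\prod_{i=1}^N(1-y_i^{-1})=(y_1y_3\cdots y_N)^k\sum_{j=0}^hq^{-j^2}\bin hj_{q^{-1}}^2y_1^{-j},$$
and the right side is a polynomial in $q$ and $z$.
\end{proposition}

\begin{proof}
Lemma \ref{res} gives $d_{M'}=U_N$. For $0<|q|<1$ and large $|z|$ there is a circle $|t|={\rm const}$ on which all $|u_i|>1$, and it encloses exactly the poles counted in $U_N$. So $U_N$ is the constant term in $t$ of $g_0\cdots g_N$ expanded in the $u_i^{-1}$. Expanding the even and the odd factors separately by the $q$--binomial theorem, we get
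$$U_N=(y_1y_3\cdots y_N)^k\sum_{a\ge0}\bin{h+a}{a}_{q^{-1}}^2y_1^{-a}.$$
Heine's $q$--analogue of Euler's transformation \cite[\S1.4]{GR}, with upper parameters $p^{h+1},p^{h+1}$ and lower parameter $p$, states that as power series in $w$
$$\sum_{a\ge0}\bin{h+a}{a}_p^2w^a=\prod_{i=0}^{2h}\frac1{1-p^iw}\ \sum_{j=0}^hp^{j^2}\bin hj_p^2w^j.$$
Put $p=q^{-1}$ and $w=y_1^{-1}$ to obtain the formula. Its sum over $j$ has degree at most $h^2+h$ in $q^{-1}$ and $h$ in $z^{-1}$, while $y_1y_3\cdots y_N=q^{(h+1)^2}z^{h+1}$. So no negative powers remain.
\end{proof}

\end{document}
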